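\documentclass[hidelinks]{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vd}{\mathbf{d}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\pay}{pay}
\DeclareMathOperator{\wt}{wt}

\title{The leading constant in universality for graphs with bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

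\begin{document}

\maketitle

\begin{abstract}
Let $U_d(n)$ be the least number of edges in a graph which contains every
$n$-vertex graph of density at most $d$. Confirming a conjecture of Alon, Dodson,
Jackson, McCarty, Nenadov and Southern, it was recently shown by Chen, Hou and Liu
that $U_d(n)$ has order $n^{2-1/d}$ for rational $d>1$. We determine $U_d(n)$
asymptotically for every irrational $d>3$:
$$
  U_d(n)=\left(\tfrac12\,\theta^{1/d-2}\,\eu^{1/d+2\theta-2}+o(1)\right)n^{2-1/d},
$$
where $\theta$ is the positive root of $\theta=1-\eu^{-2d\theta}$. We also prove
that this formula fails for every rational $d>3$. In that case $U_d(n)$ is larger
by a factor which is bounded away from $1$, and which approaches $1$ as the
numerator of $d$ grows, as long as $d$ stays away from $3$.
\end{abstract}

\section{Introduction}

Given a family $\cH$ of graphs, we call a graph \emph{$\cH$-universal} if it
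contains a copy, not necessarily induced, of each member of $\cH$. The
\emph{density} of a graph $H$ is the largest ratio $e(H')/v(H')$ over its
non-empty subgraphs $H'$. For a real number $d$, let $\cH_d(n)$ be the family of
$n$-vertex graphs of density at most $d$, and let $U_d(n)$ be the least number of
edges in an $\cH_d(n)$-universal graph.

Alon, Dodson, Jackson, McCarty, Nenadov and Southern \cite{density} introduced this
problem as a common setting for results on bounded maximum degree \cite{AC} and
bounded degeneracy \cite{ABL}. For rational $d>1$ they proved
$$
  \Omega_d\big(n^{2-1/d}\big)\le U_d(n)\le O_d\big(n^{2-1/(\lceil d\rceil+1)}\big),
$$
and conjectured that the lower bound gives the right order. They obtained stronger
bounds when the maximum degree is also bounded, one of which was improved by
Nenadov \cite{Nenadov}. The conjecture was then proved by Chen, Hou and Liu
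\cite{CHL}, who constructed universal graphs with $n$ vertices and
$O_d(n^{2-1/d})$ edges, and treated hypergraphs as well. For universal graphs on
$n$ vertices they also found the leading constant at the critical density $d=1$,
where the answer is $(1+o(1))n\log n$. For $d>1$ their result leaves a constant
factor undetermined.

We remove this factor for all irrational $d>3$. Let
$h(q)=-q\log q-(1-q)\log(1-q)$, let $\theta=\theta(d)$ be the positive root of
$\theta=1-\eu^{-2d\theta}$, and put
$$
  c_d=\frac1{2\theta^2}\exp\left(\frac{1-h(\theta)/\theta}{d}\right)
     =\frac12\,\theta^{1/d-2}\,\eu^{1/d+2\theta-2}.
$$

\begin{theorem}\label{thm:irrational}
For every irrational $d>3$ we have
$$
  U_d(n)=(c_d+o(1))\,n^{2-1/d}.
$$
\end{theorem}

The constant has a simple meaning. A graph with $n$ vertices and $dn$ edges has, in
expectation, about $(n\eu^{h(q)/q-1}p^d)^n$ embeddings into the random graph
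$G(n/q,p)$. Choose $p$ so that this expression equals $1$. The expected number of
edges of $G(n/q,p)$ is then smallest for $q=\theta$, where it is about
$c_dn^{2-1/d}$.

The assumption that $d$ is irrational cannot be dropped. Our second result shows
that the formula fails at every rational $d>3$, and bounds the amount by which it
fails.

\begin{theorem}\label{thm:rational}
For every $d_0>3$ there is $C=C(d_0)$ such that the following holds. If
$d=a/b\ge d_0$, where $a$ and $b$ are coprime positive integers, then
$$
  c_d<\liminf_{n\to\infty}\frac{U_d(n)}{n^{2-1/d}}
  \le\limsup_{n\to\infty}\frac{U_d(n)}{n^{2-1/d}}
  \le\left(1+\frac{C\log^2a}{a}\right)c_d .
$$
\end{theorem}

In particular, the constant in the conjecture of \cite{density} can be chosen
independently of $d\ge d_0$. The two cases differ because, for $d=a/b$, one can
attach $b$ new vertices and $a$ new edges to a graph while keeping its density at
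most $d$. In a universal graph such a piece often fits in several places, and this
redundancy costs a constant factor.

Let us comment on the proofs and on the ideas they borrow. In place of the product
constructions of \cite{AC,density,Nenadov} we use a random graph. Vertices of large
degree are sent to small classes of higher edge probability, as in the random block
model of Allen, B\"ottcher and Liebenau \cite{ABL}. Small dense subgraphs are sent
to random cliques; hosts made of random cliques were used by Conlon, Nenadov and
Truji\'c \cite{CNT} in Ramsey theory. We show that a given $H$ is missed with
probability small enough for a union bound over $\cH_d(n)$. A union bound of this
kind, obtained from containers at the cost of a factor $n^{o(1)}$ in the edge
probability, appears in the work of Campos, Morris, Morris and Riordan \cite{CMMR}.
We obtain ours from a second moment estimate and the convex distance inequality,
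adapting an argument of Talagrand on spin glasses
\cite{Talagrand,TalagrandBook}. The way irrationality enters the second moment is
reminiscent of the zero-one law of Shelah and Spencer \cite{SS}. The lower bounds
use the entropy proofs of the Br\'egman and Kahn--Lov\'asz theorems
\cite{CR,Radhakrishnan}, the pinning lemma \cite{Montanari,RT}, and balanced rooted
trees like those of Bukh and Conlon \cite{BC}.

Section~\ref{sec:lower} contains both lower bounds. Section~\ref{sec:prelim}
prepares the tools for the upper bounds, which are proved together in
Section~\ref{sec:upper}. The cases left open are discussed in
Section~\ref{sec:remarks}. Logarithms are natural, $n$ is always large in terms of
all constants, and we ignore rounding where it has no effect.

\section{Lower bound}\label{sec:lower}

In this section $d>3$ is fixed, and implicit constants may depend on it. We write
$\Ent$ for Shannon entropy.

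\subsection{Arbitrary density}

Put $m=\lfloor dn\rfloor$ and $k=\lceil 2d\rceil-1\ge6$, and write $2m/n=k+\rho$,
so that $\rho\in[0,1]$. Give $k+1$ \emph{points} to each of the first $\rho n$
elements of $[n]$, and $k$ points to each of the others. A \emph{pairing} is a
perfect matching of these $2m$ points. There are $\Pi_n=(2m-1)!!$ pairings, and
each defines a multigraph on $[n]$. A pairing is \emph{good} if this multigraph is
simple and belongs to $\cH_d(n)$.

\begin{lemma}\label{lem:good}
There are $\Omega(\Pi_n)$ good pairings.
\end{lemma}

\begin{proof}
A random pairing gives a simple graph with probability bounded away from zero
\cite{Bollobas80}. For $A\subseteq[n]$, let $\partial A$ be the number of edges
leaving $A$. Then
$$
  2e(A)-(k+\rho)|A|=|A\cap[\rho n]|-\rho|A|-\partial A
  \le|A|(n-|A|)/n-\partial A .
$$
It thus suffices to show that, with probability $1-o(1)$, every $A$ satisfies
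$\partial A\ge|A|(n-|A|)/n$. We use a first moment calculation, as in
\cite{Bollobas88}.

By symmetry we may assume that $A$ has $z=2qm$ points, with $0<q\le1/2$. All
degrees are at least $6$, so $|A|(n-|A|)/n\le z(1-q)/6$, and there are at most
$\eu^{mh(q)/3}$ sets with $z$ points. Let $j\le z(1-q)/6$ and
$t=(z-j)/2\ge\frac56qm$. The probability that $\partial A=j$ is at most
$$
  \binom zj\binom mt\Big/\binom{2m}{2t}\le\binom zj\Big/\binom mt
  \le\sqrt{8t}\,\exp\Big(2qm\,h\big(\tfrac{1-q}6\big)-\tfrac56mh(q)\Big).
$$
For $q\le0.35$ we have $4h(\frac{1-q}6)<1.81$ and $h(q)/q>1.84$. For $q\ge0.35$
we have $4h(\frac{1-q}6)<1.373$ and $h(q)/q>1.386$. Hence
$2qh(\frac{1-q}6)-\frac12h(q)\le-2ch(q)$ for an absolute constant $c>0$. The
expected number of violating sets is therefore at most
$\sum_{z=1}^m2z^{3/2}(z/2m)^{cz}=o(1)$.
\end{proof}

A \emph{placement} in a graph $G$ consists of a pairing and an injection
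$[n]\to V(G)$ which sends every edge of the multigraph to an edge of $G$. The next
lemma bounds the number of placements and describes the case of near equality.

\begin{lemma}\label{lem:entropy}
Let $G$ have at most $M$ edges, where $n^{3/2}\le M\le n^2$. Let $\cP$ be a random
placement in $G$, with any distribution, and let $S\subseteq V(G)$ be its image.
Then
$$
  \Ent(\cP)\le\mathcal E+o(n),\qquad\text{where}\quad
  \mathcal E=\log\Pi_n+m\log\frac{M}{c_dn^{2-1/d}} .
$$
Moreover, for every $\xi>0$ there is $\gamma>0$ such that, if $n$ is large and
$\Ent(\cP)\ge\mathcal E-\gamma n$, then
\begin{enumerate}[(i)]
\item the expected number of $x\in S$ with
  $\deg_G(x)\ne(1\pm\xi)2\theta M/n$ is at most $\xi n$;
\item $\Ent(S\cap X)\ge\frac{h(\theta)}\theta\,\E|S\cap X|-\xi n$ for every
  $X\subseteq V(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $G$ has no isolated vertices, so $v(G)\le2M$. Let
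$d_x\in\{0,k,k+1\}$ be the number of points sent to $x$, let $\vd=(d_x)$, and let
$\mu$ be the resulting matching of the points $(x,j)$, $j\le d_x$. Then $\cP$ is
determined by $\vd$, $\mu$ and a degree-preserving bijection $[n]\to S$, so
\begin{equation}\label{eq:chain}
  \Ent(\cP)\le\Ent(\vd)+\Ent(\mu\mid\vd)+n\log(n/\eu)-nh(\rho)+o(n).
\end{equation}

\emph{Pinning.} As $|S|=n$, we have $\sum_x\Ent(d_x)=O(n\log n)$. Let $Z$ contain
each vertex independently with probability $\tau$, and put
$g(\tau)=\E_Z\sum_x\Ent(d_x\mid\vd_Z)$. Differentiation gives
$-g'(\tau)\ge\E_Z\sum_{x,y}I(d_x;d_y\mid\vd_Z)$, where $I$ is mutual information.
For some $\tau\le\log^{-2}n$ we have $-g'(\tau)=O(n\log^3n)$, and also
$\E_Z\Ent(\vd_Z)=O(n/\log n)$. We can thus fix $Z$ such that $Y=\vd_Z$ satisfies
\begin{equation}\label{eq:pin}
  \Ent(Y)=o(n)\qquad\text{and}\qquad\sum_{x,y}I(d_x;d_y\mid Y)=O(n\log^3n).
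\end{equation}
Let $\eps=1/\log n$ and define
$$
  w_x=\E[d_x\mid Y],\qquad u_x=w_x+\eps\sqrt{w_x},\qquad
  t_x=\frac mM\deg_G(x),\qquad D_x=\frac Mm(t_x+\eps).
$$
In the sums below we omit the vertices with $w_x=0$.

\emph{The matching.} Condition on $\vd$, and hence on $Y$. Give each point over $y$
the weight $1/u_y$. The points over the neighbours of $x$ have total weight
$r_x=\sum_{y\sim x}d_y/u_y$. Visit the points at independent uniform times. On
reaching an unmatched point over $x$, reveal its partner. The conditional entropy
of this step is at most the cross entropy with respect to the distribution
proportional to the weights of the unmatched points over the neighbours of $x$.

Given $\mu$ and the time at which a pair is revealed, any other pair is revealed
later with some probability $\tau$. This $\tau$ is uniform on $[0,1]$, and
independent of which point of the pair is visited first. Let $(x,y)$ be the
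vertices under a uniformly random ordered pair of $\mu$. Two applications of
Jensen's inequality give
\begin{align*}
  \frac1m\Ent(\mu\mid\vd)
  &\le\E\int_0^1\log(1+\tau r_xu_y)\,d\tau
   \le\E\log(r_xu_y+\log n)-1+o(1)\\
  &\le\E\log(D_xu_y)+\log\E\left[\frac{r_x}{D_x}+\frac{\log n}{D_xu_y}\right]-1+o(1).
\end{align*}
We claim that the last expectation is at most $1+o(1)$. We have $D_x\ge\eps M/m$
and $\E[1/u_y]\le\E\sum_y\sqrt{w_y}/(2\eps m)\le\eps^{-1}\sqrt{M/m}$, so its
second term contributes $o(1)$. The first contributes
$$
  \frac1{2m}\,\E\sum_x\sum_{y\sim x}
  \frac{w_xw_y+\operatorname{Cov}(d_x,d_y\mid Y)}{D_xu_y}.
$$
The products $w_xw_y$ account for at most $1$. Let $I_{xy}$ be the mutual
information of $d_x$ and $d_y$ given the value of $Y$. The covariance is $O(w_y)$,
and it is $O(I_{xy}^{1/2})$ by Pinsker's inequality, so it is
$O(u_yI_{xy}^{1/4}/\eps)$. By \eqref{eq:pin} and concavity, the covariances account
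for $O(\eps^{-2}(n\log^3n/M)^{1/4})=o(1)$. This proves the claim. Since
$\sum_xt_x\le2m=\sum_xw_x$, we conclude that
\begin{equation}\label{eq:matching}
  \Ent(\mu\mid\vd)\le m\log\frac M{\eu m}
  +\frac12\,\E\sum_x\Big(w_x\log\big((t_x+\eps)u_x\big)+w_x-t_x\Big)+o(n).
\end{equation}

\emph{Optimisation.} Put $q_x=\Pr[d_x>0\mid Y]$,
$\sigma_x=\Pr[d_x=k+1\mid d_x>0,Y]$ and $s_x=t_x/w_x$. Let $\nu_n$ be the law of
$(q_x,\sigma_x,s_x)$ for a uniformly random $x\in S$; the mean of its second
coordinate is $\rho$. Writing $D=k+\sigma$ and $w=qD$, define
$$
  F_\eps(q,\sigma,s)=\frac{h(q)}q+h(\sigma)
  +\frac D2\Big(\log(sw+\eps)+\log(w+\eps\sqrt w)+1-s\Big).
$$
Let $\Theta=\sum_x\Ent(d_x\mid Y)-\Ent(\vd\mid Y)\ge0$. By \eqref{eq:pin} and
\eqref{eq:matching},
\begin{equation}\label{eq:variational}
  \Ent(\vd)+\Ent(\mu\mid\vd)\le m\log\frac M{\eu m}+n\int F_\eps\,d\nu_n-\Theta+o(n).
\end{equation}
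As $D\ge6$, the function $F_\eps$ tends to $-\infty$ when $q\to0$ or $s\to\infty$.
It is thus upper semicontinuous on the compact space $[0,1]^2\times[0,\infty]$, and
it decreases to $F_0$ as $\eps\to0$. Along any subsequence on which $\nu_n$
converges weakly to some $\nu$, we therefore have
$\limsup\int F_\eps\,d\nu_n\le\int F_0\,d\nu$. Here
$$
  F_0=\frac{h(q)}q+D\log q+h(\sigma)+D\log D+\frac D2(\log s+1-s).
$$
Its derivative in $q$ is $(\log(1-q)+Dq)/q^2$. For fixed $\sigma$ it is thus
maximised only at $s=1$ and at the positive root $q=q_D$ of $q=1-\eu^{-Dq}$. For
$D\ge6$ we have $D(1-q_D)<0.02$, so the maximum $\Psi(\sigma)$ satisfies
$$
  \Psi''(\sigma)=\frac{1-q_D}{1-D(1-q_D)}+h''(\sigma)+\frac1D<0 .
$$
By Jensen's inequality,
$$
  \int F_0\,d\nu\le\Psi(2d-k)=\frac{h(\theta)}\theta+h(2d-k)+2d\log(2d\theta),
$$
with equality only if $\nu$ is the point mass at $(\theta,2d-k,1)$. Substituting
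this into \eqref{eq:variational} and \eqref{eq:chain}, and using
$\log\Pi_n=m\log(2m/\eu)+O(1)$, we get $\Ent(\cP)\le\mathcal E+o(n)$.

For the second statement it suffices to consider a sequence with
$\Ent(\cP)\ge\mathcal E-o(n)$. Then $\Theta=o(n)$, and $\nu_n$ converges to the
above point mass. As $\deg_G(x)=s_xw_xM/m$, this gives (i). Note that $\Theta$ is
the expected relative entropy of the law of $\vd$ given $Y$ with respect to the
product of its marginals. It does not increase if we pass to the indicators of
$x\in S$ for $x\in X$. Hence
$$
  \Ent(S\cap X)\ge\E\sum_{x\in X}h(q_x)-\Theta
  =\E\sum_{x\in S\cap X}\frac{h(q_x)}{q_x}-\Theta,
$$
which gives (ii).
\end{proof}

\begin{proposition}\label{prop:lower}
For every $d>3$ we have $U_d(n)\ge(c_d-o(1))n^{2-1/d}$.
\end{proposition}

\begin{proof}
Let $G$ be universal with $U_d(n)$ edges, and put $M=\max\{U_d(n),n^{3/2}\}$. Embed
a uniformly random good pairing into $G$. By Lemma~\ref{lem:good}, the resulting
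placement has entropy at least $\log\Pi_n-O(1)$. Lemma~\ref{lem:entropy} now gives
$M\ge(c_d-o(1))n^{2-1/d}$.
\end{proof}

\subsection{Rational density}

\begin{proposition}\label{prop:strict}
If $d=a/b>3$ is rational, then $\liminf U_d(n)/n^{2-1/d}>c_d$.
\end{proposition}

\begin{proof}
Suppose that, for infinitely many $n$, there is an $\cH_d(n)$-universal graph $G$
with $M=(c_d+o(1))n^{2-1/d}$ edges. Put $D=2\theta M/n$.

\emph{The graph $G$ is almost regular.} The placement in the previous proof has
entropy $\mathcal E-o(n)$. By Lemma~\ref{lem:entropy} there is a set $X$ of
vertices of degree $(1+o(1))D$ with $\E|S\cap X|=n-o(n)$ and
$\Ent(S\cap X)\ge nh(\theta)/\theta-o(n)$. Since
$\Ent(S\cap X)\le|X|\,h(\E|S\cap X|/|X|)$ and $h(q)/q$ is strictly decreasing, we
get $|X|\ge(1-o(1))n/\theta$. But $Dn/\theta=2M$. So $|X|=(1+o(1))n/\theta$, and
the vertices outside $X$ have total degree $o(M)$. In particular, the set $X^+$ of
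vertices outside $X$ with degree at least $D/2$ has size $o(n)$.

\emph{A rooted tree.} Take a path $y_1\ldots y_b$. Attach $\lfloor d\rfloor$ leaves
to $y_1$, and $\lfloor jd\rfloor-\lfloor(j-1)d\rfloor-1$ leaves to $y_j$ for
$j\ge2$. The resulting tree $T$ has $a$ edges and $r=a-b+1$ leaves, which we order
and call \emph{roots}. Any $j$ consecutive vertices of the path span at most $jd$
edges together with the roots. Consequently, if we glue $T$ along its roots to a
graph of density at most $d$, the density remains at most $d$.

Only $o(MD^{a-1})=o(n^r)$ embeddings of $T$ into $G$ avoid $X^+$ and leave $X$. The
number of embeddings into $G[X]$ is at most some $P=(1+o(1))|X|D^a$. By the
definition of $c_d$,
$$
  P=(1+o(1))\,\eu^{(1-2d(1-\theta))b}\,(n/\theta)^r\ge2|X|^r .
$$
For $A\subseteq X$, let $\ext(A)$ be the number of $r$-tuples in $A$ which are the
roots of an embedding of $T$ with $y_1,\ldots,y_b$ in $X\setminus A$. Let $A$
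contain each vertex of $X$ independently with probability $\theta$, and put
$q=(1-\theta)^b=\eu^{-2d\theta b}$. Comparing each embedding with the first one, we
see that a tuple which roots $j\ge1$ embeddings into $G[X]$ is counted with
probability at most $\theta^r(jq-(j-1)q^2)$. Therefore
$$
  \E\ext(A)\le\theta^r\big(P(q-q^2)+|X|^rq^2\big)
  \le(1-q/2+o(1))\,\eu^{(1-2d)b}n^r .
$$
Call $A$ \emph{typical} if $\ext(A)\le(1-q/3)\eu^{(1-2d)b}n^r$. One vertex changes
$\ext(A)$ by $O(D^a)=O(n^{r-1})$. By the bounded differences inequality, the random
set $A$ is typical with probability $1-\eu^{-\Omega(n)}$.

\emph{Graphs which do not fit.} Let $\xi>0$ be small and let $\eps>0$ be much
smaller. Put $t=\eps n$ and $n_0=n-bt$. Choose, uniformly and independently, a good
pairing on $[n_0]$ and a sequence $\mathbf R$ of $t$ disjoint $r$-tuples of
distinct elements of $[n_0]$. Glue a copy of $T$ to each tuple. The resulting graph
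is in $\cH_d(n)$, so we can embed it into $G$. Let $\cP_0$ be the placement of the
pairing, and $S_0$ its image.

For $n_0$ vertices, the quantity $\mathcal E$ is at most
$\log\Pi_{n_0}+(2d-1)bt+o(n)$. Lemmas~\ref{lem:good} and~\ref{lem:entropy} thus
give
\begin{equation}\label{eq:roots}
  \Ent(\mathbf R\mid\cP_0)=\Ent(\mathbf R,\cP_0)-\Ent(\cP_0)
  \ge rt\log n-(2d-1)bt-O(\eps t).
\end{equation}
Also $\Ent(\cP_0)\ge\log\Pi_{n_0}-O(1)\ge\mathcal E-O(\eps n)$, so (i) and (ii)
apply to $\cP_0$. By (i) and $|X^+|=o(n)$ we have $\E|S_0\cap X|=n-O(\xi n)$. By
(ii), the law of $S_0\cap X$ then has relative entropy $O(\xi n)$ with respect to
the law of $A$. It follows that $S_0\cap X$ is typical with probability $1-O(\xi)$.

The $t$ trees are vertex-disjoint, so all but $o(n)$ of them avoid $X^+$. If
$S_0\cap X$ is typical, then $\cP_0$ leaves at most $(1-q/4)\eu^{(1-2d)b}n^r$
possibilities for the roots of each such tree. Hence
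$$
  \Ent(\mathbf R\mid\cP_0)\le rt\log n-(1-O(\xi))\big((2d-1)b+q/4\big)t+o(n).
$$
This contradicts \eqref{eq:roots} when $\xi$ and $\eps$ are small.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We turn to the upper bounds; the notation of Section~\ref{sec:lower} is no longer
in use. Put $\alpha=1/d$ and fix $\beta>0$ with
$$
  \alpha\le1/3-20\beta .
$$
From now on, constants implicit in $O(\cdot)$ depend only on $\beta$. We also fix
an integer $\ell\ge d$ such that
\begin{equation}\label{eq:ell}
  |i-\alpha j|\ge\frac1{2\ell}\qquad
  \text{for all integers $i\ge1$ and $0\le j<\ell$},
\end{equation}
and put $\eta=\beta/(2\ell^2)$ and $\lambda=5/3-\beta$.

\subsection{From the second moment to a small failure probability}

Let $W$ be a random subset of a finite set $\Omega$, containing each $\omega$
independently with probability $p_\omega>0$. For a family $\mathcal B$ of subsets
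of $\Omega$, the \emph{convex distance} from $W$ to $\mathcal B$ is the supremum of
$\min_{W'\in\mathcal B}\sum_{\omega\in W\triangle W'}g_\omega$ over all $g\ge0$
with $\|g\|_2=1$. Talagrand's inequality \cite[Section~4.1]{Talagrand} states that
this distance is at least $s$ with probability at most
$\eu^{-s^2/4}/\Pr[W\in\mathcal B]$.

\begin{lemma}\label{lem:talagrand}
Let $A$ and $A'$ be independent, identically distributed random subsets of
$\Omega$. Suppose that $\xi>0$, $F\ge1$ and
$\E\prod_{\omega\in A\cap A'}(\eu^\xi/p_\omega)\le\eu^F$. Then, for every $t>0$,
with probability at least $1-8\exp(F-\xi t^2/(24F))$ some possible value of $A$
satisfies $|A\setminus W|\le t$.
\end{lemma}

\begin{proof}
Put $z(A)=\mathbf 1_{A\subseteq W}/\prod_{\omega\in A}p_\omega$, and consider the
following functions of $W$:
$$
  Z=\E_A\,z(A),\qquad Y=\E_{A,A'}\,z(A)z(A')\eu^{\xi|A\cap A'|}.
$$
We have $\E Z=1$ and $\E Z^2\le\E Y\le\eu^F$. By the inequalities of
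Paley--Zygmund and Markov, with probability at least $\eu^{-F}/8$ both $Z\ge1/2$
and $Y\le8\eu^{2F}$ hold. Fix such a $W$, reweight the law of $A$ by $z(A)/Z$, and
let $g_\omega$ be the new probability that $\omega\in A$. By Jensen's inequality,
$\xi\|g\|_2^2\le\log(Y/Z^2)\le6F$.

Let $\mathcal B$ consist of the sets $W'$ with $|A\setminus W'|>t$ for every
possible $A$. Averaging over the reweighted law gives
$\sum_{\omega\in W\setminus W'}g_\omega>t$ for all $W'\in\mathcal B$. The convex
distance from $W$ to $\mathcal B$ is thus at least $t\sqrt{\xi/(6F)}$, and the
lemma follows from Talagrand's inequality.
\end{proof}

\subsection{Replacing dense spots by stars}

Suppose that some pairwise disjoint sets of edges of $H$, called \emph{clumps},
have been chosen. Form $H^*$ by replacing each clump with a new vertex, its
\emph{centre}, joined by \emph{star edges} to all vertices covered by the clump.
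The other vertices and edges of $H^*$ are \emph{ordinary}. If $H\in\cH_d(n)$ then
$e(H^*)\le2dn$, and no ordinary vertex has larger degree in $H^*$ than in $H$.

Ordinary vertices have \emph{capacity} $1$ and centres have capacity $5/3$.
Ordinary edges have \emph{demand} $\alpha$ and star edges have demand $1$. For a
subgraph $S\subseteq H^*$, let $\delta(S)$ be the total capacity of its vertices
minus the total demand of its edges, and put
$\delta^\circ(S)=\delta(S)+2e(S)/\log^2n$.

\begin{lemma}\label{lem:stars}
For every $H\in\cH_d(n)$ the clumps can be chosen so that every centre has degree
at most $\log^3n$, every $S\subseteq H^*$ has $\delta(S)\ge0$, and every
$S\subseteq H^*$ with at least one edge has $\delta^\circ(S)\ge\lambda$.
\end{lemma}

\begin{proof}
A \emph{part} is a clump or an ordinary edge. For a set $\cQ$ of parts, let
$\delta(\cQ)$ be the value of $\delta$ on the union of the corresponding stars and
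edges. We start without clumps, when $\delta\ge0$ by the density assumption. As
long as there is $\cQ$ with $1\le|\cQ|\le\log^2n$ and $\delta(\cQ)<\lambda$, we
merge its members into one clump. A single part has $\delta\ge5/3$, so the number
of parts decreases and the process stops.

A merge increases $\delta$ by $5/3-\delta(\cQ)>\beta$ on every set of parts
containing $\cQ$, and has no effect on sets disjoint from $\cQ$. Thus $\delta$
stays non-negative. A final clump has $\delta=5/3$, so it was formed by at most
$2/\beta$ merges and has $O(\log^2n)$ edges. Finally, deleting the isolated
vertices of a subgraph $S$ and completing its stars does not increase $\delta(S)$.
Hence $\delta(S)\ge0$ always, and $\delta(S)\ge\lambda$ if $1\le e(S)\le\log^2n$.
\end{proof}

We always take $H^*$ as in this lemma. A \emph{half-edge} is a pair $(v,e)$ with
$v\in e$. As $\delta\ge0$, the fractional form of Hall's theorem provides numbers
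$\pay(v,e)\ge0$ such that the two ends of each edge together pay exactly its
demand, and no vertex pays more than its capacity. Fix such payments. For
$v\in V(S)$, let $\delta_S(v)\ge0$ be the capacity of $v$ minus its payments for
edges of $S$, so that $\delta(S)=\sum_v\delta_S(v)$.

A half-edge $(v,e)$ is an \emph{arc} if $\pay(v,e)\ge\eta$, and we think of it as
directed away from $v$. Every edge carries at least one arc, and there are at most
$2/\eta$ arcs at each vertex. We say that $S$ \emph{cuts} $(v,e)$ if $v\in V(S)$
and $e\notin E(S)$. Note that $S$ cuts at most $\delta(S)/\eta$ arcs.

\subsection{Subgraphs with small $\delta$}

The subgraphs with small $\delta$ are the delicate ones in the second moment. The
next lemma finds boundedly many of them which cut almost everything that such
subgraphs can cut.

\begin{lemma}\label{lem:levels}
Let $\gamma>0$, and let a graph $H\in\cH_d(n)$ be given for infinitely many $n$.
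After passing to a subsequence, there are a constant $s\ge1$ and, for each $n$, a
family $\cT$ of at most $s$ subgraphs of $H^*$ with the following properties.
\begin{enumerate}[(i)]
\item $\sum_{T\in\cT}\delta(T)=o(n)$.
\item For every $\zeta>0$ there is $K\ge1$ such that, for all large $n$, there is
  a set $B$ of at most $\gamma n$ half-edges for which the following holds. Every
  $S\subseteq H^*$ cuts at most $\zeta e(S)+K\delta(S)$ half-edges which are
  neither in $B$ nor cut by a member of $\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\cT=\emptyset$. Suppose that (i) holds but (ii) fails for some $\zeta$.
Pass to a subsequence on which no set $B$ works for $K=K_n$, where $K_n\to\infty$.
For as long as possible, choose subgraphs $S_1,S_2,\ldots$ such that $S_j$ cuts
more than $\zeta e(S_j)+K_n\delta(S_j)$ half-edges cut by no member of $\cT$ and by
no earlier $S_i$. More than $\gamma n$ new half-edges are cut in total, as
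otherwise they could serve as $B$. There are at most $4dn$ half-edges, so
$\sum e(S_j)\le4dn/\zeta$ and $\sum\delta(S_j)=o(n)$.

Distribute the $S_j$ independently and uniformly among
$t=\lceil16d/(\zeta\gamma)\rceil$ groups, and add the union of each group to $\cT$.
Since $\delta(S\cup S')=\delta(S)+\delta(S')-\delta(S\cap S')\le\delta(S)+\delta(S')$,
property (i) is preserved. A half-edge $(v,e)$ cut by $S_j$ is cut by the union of
its group, unless another member of the group contains $e$. The expected number of
new half-edges lost in this way is at most $2\sum e(S_j)/t\le\gamma n/2$. So we can
increase the number of half-edges cut by $\cT$ by $\gamma n/2$. This can happen at
most $8d/\gamma$ times.
\end{proof}

\section{Universal graphs for bounded density}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $d$, $\beta$ and $\ell$ be as in Section~\ref{sec:prelim}. For all large $n$,
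$$
  U_d(n)\le\left(1+O\left(\frac{\log^2\ell}{\ell}\right)\right)c_dn^{2-1/d}.
$$
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:irrational} and~\ref{thm:rational}]
The lower bounds are Propositions~\ref{prop:lower} and~\ref{prop:strict}. If
$d=a/b$ in lowest terms, then \eqref{eq:ell} holds for $\ell=a$, and $\beta$ can be
chosen to depend only on $d_0$. If $d$ is irrational, let $\ell'<\ell$ be
consecutive denominators of the convergents of $\alpha$. For $1\le j<\ell$, the
distance from $\alpha j$ to the nearest integer is at least that of $\alpha\ell'$,
which exceeds $1/(\ell+\ell')$. So \eqref{eq:ell} holds for arbitrarily large
$\ell$. In both cases Theorem~\ref{thm:upper} gives the upper bound.
\end{proof}

\subsection{The construction}

Let $i_0$ be the least integer with $\sum_{i\ge i_0}2^{-\beta i}\le1/\ell$, and put
$$
  \Delta=4\ell2^{i_0}=\ell^{O(1)},\qquad R=\lceil2\log_2\ell\rceil+1,\qquad
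  I=\lfloor\tfrac13\log_2n\rfloor,\qquad N=n\eu^{h(\theta)/\theta-1}.
$$
Note that $n/\eu\le N\le n$. Let $C$ be large in terms of $\beta$, and let
$i_1>i_0$ and $k$ be integers which are large in terms of $\beta$ and $\ell$. These
three constants are fixed in Section~\ref{sec:finish}. Put $\eps=C\log^2\ell/\ell$
and $p=\eu^\eps N^{-\alpha}$.

Take disjoint sets of sizes
$$
  |X_0|=(1+1/\ell)\frac n\theta,\qquad|X_i|=3n2^{-i}\ \ (i_0\le i\le I),\qquad
  |X_*|=3n^{5/3},\qquad|X_\infty|=2n^{2/3+4\beta},
$$
and let $X=X_0\cup X_{i_0}\cup\ldots\cup X_I$. Split each of these parts of $X$
into $k^2$ equal \emph{cells} indexed by $[k]^2$. The two coordinates of the index
are the \emph{colours} of the vertices in the cell. For $x\in X_i$ put
$w(x)=2^{(1-\beta)i}$. The set $\Omega$ consists of three types of \emph{links}:
\begin{itemize}
\item a \emph{plain} link of rate $p\,w(x)w(y)$ for each pair $x,y\in X$;
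\item a \emph{boosted} link of rate $(k/\ell)\,p\,w(x)w(y)$ for each pair $x,y\in X$
  such that some colour of $x$ equals some colour of $y$;
\item a \emph{star} link of rate $n^{7\beta}w(x)/N$ for each $x\in X$ and $z\in X_*$.
\end{itemize}
Let $W$ contain each link independently, with probability equal to the minimum of
its rate and $1$. The graph $G$ has vertex set $X\cup X_\infty$. Two vertices of
$X$ are adjacent if $W$ contains a link between them, or star links from both to
the same $z\in X_*$. The vertices of $X_\infty$ are adjacent to all others.

\begin{proposition}\label{prop:one}
For all large $n$ and every $H\in\cH_d(n)$, the probability that $G$ does not
contain $H$ is at most $\exp(-n^{1+\beta/2})$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We have $\sum_{x\in X}w(x)=(1+O(1/\ell))n/\theta$ and
$\frac12N^{-\alpha}(n/\theta)^2=c_dn^{2-\alpha}$. Any vertex shares a colour with
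at most a $4/k$ fraction of each $X_i$. The expected number of plain and boosted
links in $W$ is therefore at most $(1+O(1/\ell))\eu^\eps c_dn^{2-\alpha}$. The
expected number of other edges of $G$ is $O(n^{5/3+14\beta})=o(n^{2-\alpha})$. By
Markov's inequality, $e(G)\le(1+1/\ell)\E e(G)$ with probability at least
$1/(\ell+1)$. By Proposition~\ref{prop:one} and a union bound over at most
$n^{2dn}$ graphs, $G$ is universal with probability $1-o(1)$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:one}.

\subsection{A random map from $H^*$}

Suppose that there is a counterexample $H$ for infinitely many $n$. At most
$2n^{2/3}$ vertices of $H$ have degree larger than $\Delta2^I$. They will be sent
to $X_\infty$, so we delete the edges at them before forming $H^*$.

Apply Lemma~\ref{lem:levels} with $\gamma=2^{-i_1-1}$ to obtain a subsequence, $s$
and $\cT$. Choose $\zeta>0$ such that $\zeta\le\eta/(100s\ell)$ and
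$2R\zeta\log k\le1/\ell$. Let $K$ and $B$ be given by (ii), and put
$i_2=\lceil4sKi_1\rceil$. The constants $s,\zeta,K,i_2$ do not depend on $n$, and
play no role in the definition of $G$.

Call a half-edge \emph{firm} if no member of $\cT$ cuts it. The \emph{level}
$\lev(v)$ is the number of members of $\cT$ containing $v$. If $(u,uv)$ is firm,
then each member of $\cT$ containing $u$ contains the edge $uv$. Hence:
\begin{enumerate}[(F1)]
\item If $(u,uv)$ is firm then $\lev(v)\ge\lev(u)$. In case of equality, $(v,uv)$
  is firm too.
\end{enumerate}

\paragraph{Classes.}
Put $\tau(v)=\sum_{T\in\cT:\,v\in V(T)}\delta_T(v)\le2s$, so that
$\sum_v\tau(v)=o(n)$. The \emph{class} $i(v)$ of an ordinary vertex $v$ is the
least $i\in\{0\}\cup\{i_0,\ldots,I\}$ such that
$$
  \deg_H(v)\le\Delta2^i,\qquad
  i\ge i_1\text{ if $B$ has a half-edge at $v$},\qquad
  i\ge i_2\text{ if $\tau(v)>\zeta/K$}.
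$$
At most $2n2^{-i}$ vertices have class $i\ge i_0$. Put $\Delta(v)=\Delta2^{i(v)}$.
For a centre $v$ we put $i(v)=0$ and $\Delta(v)=\log^3n$. Thus $\Delta(v)$ always
bounds the degree of $v$ in $H^*$. An ordinary vertex of class less than $i_1$ is
\emph{light}. By the choice of $B$, and since $\zeta/K<\eta$, we have:
\begin{enumerate}[(F1),start=2]
\item Every $S\subseteq H^*$ cuts at most $\kappa(S):=\zeta e(S)+K\delta(S)$ firm
  half-edges at light vertices.
\item Every arc at a light vertex is firm.
\end{enumerate}

\paragraph{Cycles.}
A graph with exponentially many automorphisms has too few distinct copies to appear
among the plain links. We compensate by sending short cycles to boosted links.

A \emph{firm cycle} is a cycle of at most $2R$ ordinary edges with a distinguished
\emph{base} vertex, such that each other vertex is light and has both of its
half-edges on the cycle firm. We call these other vertices \emph{inner}. Let $\cZ$
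be a maximal family of firm cycles, no two of which share an edge or have a common
inner vertex. The edges of these cycles are \emph{boosted}, and their inner
vertices are \emph{tied}. The remaining ordinary edges are \emph{plain}. By
maximality:
\begin{enumerate}[(F1),start=4]
\item There is no firm cycle whose edges are all plain and whose inner vertices are
  all untied.
\end{enumerate}

\paragraph{The map.}
Give every ordinary vertex a first colour, and every untied ordinary vertex a
second colour, uniformly and independently from $[k]$. The second colour of a tied
vertex is the first colour of the base of its cycle. The ends of every boosted edge
then share a colour.

The class and the colours of a vertex assign it to a cell. Its pair of colours is
uniform, and is independent of the pairs of all but $n^{1/3+o(1)}$ other vertices.
Every cell has size at least $n^{2/3-o(1)}$. By Chebyshev's inequality, with
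probability at least $1/2$ no cell is assigned more vertices than its size, and no
cell of $X_0$ is assigned more than $\theta$ times its size. Condition on this
event. Let $\phi$ map the ordinary vertices into their cells, and the centres into
$X_*$, by independent uniformly random injections.

For $0<q\le1$ and $j\le qL$, comparison with an integral gives
$L(L-1)\cdots(L-j+1)\ge(qL\eu^{h(q)/q-1})^j$. We use this with $q=\theta$ in $X_0$
and with $q=1$ elsewhere. It follows that, for any set $V$ of vertices and any map
$g$ on $V$,
\begin{equation}\label{eq:spread}
  \Pr[\phi|_V=g]\le2\prod_{v\in V}\rho(v),\qquad\text{where}\quad
  \rho(v)=\begin{cases}
    N^{-5/3}&\text{if $v$ is a centre,}\\
    k2^{i(v)}/N&\text{if $v$ is tied,}\\
    2^{i(v)}/N&\text{otherwise.}
  \end{cases}
\end{equation}

The map $\phi$ sends each edge $e$ of $H^*$ to a link of the same type, whose rate
$p_e$ depends only on $e$. Let $A(\phi)$ be the set of those links in the image
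which have rate less than $1$. We aim to apply Lemma~\ref{lem:talagrand} to
$A(\phi)$, with $\xi=1/\ell$.

An embedding of a subgraph $S\subseteq H^*$ into $H^*$ is \emph{faithful} if it
preserves capacities, classes and the three types of edges. Let $\emb(S)$ be the
number of faithful embeddings of $S$, and put
$$
  \wt(S)=\prod_{v\in V(S)}\rho(v)\prod_{e\in E(S)}\frac{\eu^{1/\ell}}{p_e}.
$$
Let $\psi$ be an independent copy of $\phi$. The edges which $\psi$ sends into
$A(\phi)$ form a subgraph without isolated vertices, on which $\phi^{-1}\psi$ is a
faithful embedding. Moreover, $\wt$ is multiplicative and $\emb$ is
submultiplicative over components. So \eqref{eq:spread} gives
\begin{equation}\label{eq:second}
  \E\prod_{\omega\in A(\phi)\cap A(\psi)}\frac{\eu^{1/\ell}}{p_\omega}
  \le2\exp\Big(\sum_S\emb(S)\wt(S)\Big),
\end{equation}
where the sum is over the connected subgraphs $S\subseteq H^*$ with at least one
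edge.

From now on $S$ is such a subgraph, with an arbitrarily chosen \emph{root edge}. We
write $m=e(S)$, $\delta=\delta(S)$, $\delta^\circ=\delta^\circ(S)$ and
$\kappa=\kappa(S)$. Let $m_*$ and $m_+$ be the numbers of star edges and of boosted
edges in $S$, and put
$$
  \sigma_V=\sum_{v\in V(S)}i(v),\qquad\sigma_E=\sum_{v\in V(S)}i(v)\deg_S(v).
$$
All these quantities are preserved by faithful embeddings. Terms written
$o(\log n)$ are uniform in $S$.

\begin{lemma}\label{lem:weight}
We have
$$
  \wt(S)\le n^{-\delta-7\beta m_*}\,2^{\sigma_V-(1-\beta)\sigma_E}
  \big(\ell k^{-1/(2R)}\big)^{m_+}
  \exp\big(-(\eps-2/\ell)m+o(\log n)(\delta+m_*)\big).
$$
\end{lemma}

\begin{proof}
If $S$ has $t$ tied vertices, then
$$
  \wt(S)=N^{-\delta}n^{-7\beta m_*}\,2^{\sigma_V-(1-\beta)\sigma_E}\,
  k^t(\ell/k)^{m_+}\exp\big(m/\ell-\eps(m-m_*)\big).
$$
We split $k^t(\ell/k)^{m_+}$ according to the cycles of $\cZ$ which have an inner
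vertex in $S$. A cycle of length $j$ contained in $S$ contributes
$\ell^j/k\le(\ell k^{-1/(2R)})^j$. Any other such cycle, with $j$ edges in $S$,
contributes at most $k^{2R}(\ell/k)^j$, and $S$ cuts a firm half-edge at one of its
inner vertices. By (F2) there are at most $\kappa$ cycles of the second kind.
Finally, $k^{2R\kappa}\le\exp(m/\ell+o(\log n)\delta)$ by the choice of $\zeta$.
\end{proof}

\subsection{Exploring a subgraph}

The \emph{blocks} of $S$ are the components of the spanning subgraph formed by
those edges of $S$ which carry two arcs. The next lemma is the only place where we
use \eqref{eq:ell}.

\begin{lemma}\label{lem:blocks}
The number of blocks of $S$ is at most $b(S):=2m/\ell+2\ell\delta+2m_*$.
\end{lemma}

\begin{proof}
For a block $Q$, let $j_Q$ be the number of edges of $S$ which carry an arc at a
vertex of $Q$, and let $t_Q$ be the number of other edges of $S$ meeting $Q$. Then
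$\sum j_Q=m$ and $\sum t_Q\le m$. At most $2m_*$ blocks meet a star edge of $S$,
and at most $m/\ell$ have $j_Q\ge\ell$.

Let $Q$ be any other block. Its vertices pay between $(\alpha-\eta)j_Q$ and
$\alpha j_Q+\eta t_Q$ for the edges of $S$. The lower estimate gives
$|Q|-\alpha j_Q\ge-\eta\ell>-1/(2\ell)$, so $|Q|-\alpha j_Q\ge1/(2\ell)$ by
\eqref{eq:ell}. The upper estimate now gives
$\sum_{v\in Q}\delta_S(v)+\eta t_Q\ge1/(2\ell)$. There are thus at most
$2\ell(\delta+\eta m)\le2\ell\delta+m/\ell$ such blocks.
\end{proof}

An \emph{exploration} of $S$ grows a set $L$, which initially consists of the ends
of the root edge. To \emph{close} $L$ means to add all vertices reachable from it
along arcs of $S$. We first close $L$. Then, as long as $L\ne V(S)$, we choose an
edge $e$ of $S$ leaving $L$ whose end $v\in L$ has the least possible class, add
its other end, and close $L$ again. The half-edges $(v,e)$ chosen in this way are
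the \emph{jumps}. A jump is not an arc, and each jump enters a new block.

Jumps at vertices of large degree are expensive to describe. The following lemma
will show that the higher rates at such vertices pay for them. Define
$\Gamma(S)>0$ by
$$
  \Gamma(S)^2=2^{(1-3\beta)\sigma_E-\sigma_V}\,
  n^{\frac23(\delta^\circ-\lambda)+2\beta\delta+6\beta m_*}.
$$

\begin{lemma}\label{lem:jumps}
In every exploration of $S$, the product of $2^{i(v)}$ over all jumps $(v,e)$ is at
most $\Gamma(S)$.
\end{lemma}

\begin{proof}
Fix $1\le j\le I$, and call a vertex of $S$ \emph{high} if its class is at least
$j$. Let $V_j$ be the number of high vertices, $E_j$ the sum of their degrees in
$S$, and $J=J_j$ the number of jumps at them. Let
$L_0\subset\ldots\subset L_{J-1}$ be the sets $L$ just before these jumps, and put
$L_J=V(S)$. For $1\le r\le J$, let $t_r\ge1$ be the number of edges of $S$ between
$L_{r-1}$ and $L_r\setminus L_{r-1}$, of which $t_r^*$ are star edges, and put
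$\delta_r=\delta^\circ(S[L_r])-\delta^\circ(S[L_{r-1}])$.

The end in $L_{r-1}$ of each of these edges is high, by the choice of the jump. It
pays less than $\eta$ for the edge, as $L_{r-1}$ is closed. So
$\delta_r\ge-\eta t_r$. If $t_r=1$, apply Lemma~\ref{lem:stars} to
$S[L_r\setminus L_{r-1}]$ together with this edge, to get $\delta_r\ge\lambda-1$.
If $t_r=2$ and $t_r^*=0$, then $\delta_r\ge1-2\alpha\ge1/3$, because every
non-empty subgraph has $\delta^\circ\ge1$. As $\beta<1/60$ and $2\eta\le\beta$, in
all cases
$$
  2\le(1-5\beta)t_r+2\delta_r+12\beta t_r^* .
$$
We have $\sum\delta_r\le\delta^\circ-\lambda$. Each vertex has a neighbour in the
first set $L_r$ containing it, so $\sum t_r\le E_j-V_j$. Summing $\delta_S(v)$ over
the high vertices gives $V_j\le\delta+E_j/3+m_*$. Altogether,
$$
  2J_j\le(1-3\beta)E_j-V_j+2(\delta^\circ-\lambda)+5\beta\delta+17\beta m_* .
$$
It remains to sum over $j$ and to recall that $I\le\frac13\log_2n$.
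\end{proof}

By the last two lemmas, every exploration of $S$ satisfies
\begin{equation}\label{eq:Lambda}
  \prod_{\text{jumps }(v,e)}\ell\Delta(v)
  \le\Lambda(S):=\Gamma(S)\,(\ell\Delta)^{b(S)}(\log n)^{3m_*}.
\end{equation}

\begin{lemma}\label{lem:subgraphs}
There are numbers $\pi(S)>0$ with $\sum_S\pi(S)\le2dn$ and
$1/\pi(S)\le\Lambda(S)\,\ell^{\delta/\eta}\,\eu^{8m/\ell}$.
\end{lemma}

\begin{proof}
Independently declare each arc of $H^*$ open with probability $1-1/\ell$, and each
other half-edge $(v,e)$ open with probability $1/(\ell\Delta(v))$. Let $\pi(S)$ be
the probability that $S$ is the smallest subgraph which contains the root edge of
$S$ and cuts no open half-edge. For each root edge these probabilities add up to at
most $1$.

The event occurs if all arcs of $S$ and all jumps of an exploration are open, and
no half-edge cut by $S$ is open. The graph $S$ has at most $2m$ arcs and $2m$
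vertices, and cuts at most $\delta/\eta$ arcs. Hence
$\pi(S)\ge(1-1/\ell)^{4m}\ell^{-\delta/\eta}/\Lambda(S)$.
\end{proof}

\subsection{Counting faithful embeddings}

We now show that a faithful embedding is determined by its values on few edges. The
reason is that, by (F4), the image of a suitable short path is determined by the
images of its ends.

\begin{lemma}\label{lem:emb}
We have
$$
  \emb(S)\le4dn\,\Lambda(S)\exp\left(O(\log^2\ell)
  \Big(\frac m\ell+\frac{\sigma_E}{\eta i_1}+\frac{m_+}\eta\Big)
  +o(\log n)(\delta+m_*)\right).
$$
\end{lemma}

\begin{proof}
Let $f$ be a faithful embedding of $S$. An \emph{$f$-arc} is a half-edge of $S$
whose image is an arc. A vertex $v$ of $S$ is \emph{regular} if
\begin{enumerate}[(R1)]
\item $v$ is light, all edges of $S$ at $v$ are plain, and $f(v)$ is untied;
\item each half-edge of $S$ at $v$ is firm if and only if its image is firm;
\item there are at least three $f$-arcs at $v$.
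\end{enumerate}
By (F3), every $f$-arc at a regular vertex is firm. Let $\irr(f)$ be the number of
irregular vertices plus the number of $f$-arcs at them.

\medskip
\emph{Step 1: there are few irregular vertices.} If all edges of $S$ at $v$ are
plain but $f(v)$ is tied, then $f(S)$ cuts a firm half-edge at the light vertex
$f(v)$. So at most $\sigma_E/i_1+2m_*+2m_++\kappa$ vertices violate (R1).

Consider a half-edge of $S$ at a light vertex which is cut by some $T\in\cT$ and
has a firm image. This image is cut by $f(S\cap T)$. We have
$\delta_{S\cap T}(v)\le\delta_S(v)+\delta_T(v)$, so by (F2) the number of such
half-edges is at most
$$
  \sum_{T\in\cT}\kappa(S\cap T)\le s\kappa+K\sum_{v\in V(S)}\tau(v)
  \le s\kappa+2\zeta m+2sK\Big(\frac{\sigma_E}{i_2}+m_*\Big).
$$
The same holds for the embedding $f^{-1}$ of $f(S)$. At most twice this many light
vertices therefore violate (R2).

If $v$ satisfies (R1) but not (R3), then
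$\delta_{f(S)}(f(v))+\eta\deg_S(v)\ge1-2\alpha\ge1/3$. There are at most
$3\delta+6\eta m$ such vertices, and each contributes at most $3$ to $\irr(f)$. Any
other irregular vertex contributes at most $3/\eta$. By the choice of $\zeta$ and
$i_2$,
\begin{equation}\label{eq:irr}
  \irr(f)\le\frac m\ell+\frac6\eta\Big(\frac{\sigma_E}{i_1}+m_+\Big)
  +o(\log n)(\delta+m_*).
\end{equation}

\emph{Step 2: tracks.} A \emph{track} is a path $v_0\ldots v_r$ in $S$, with
$1\le r\le R$, such that $v_0,\ldots,v_{r-1}$ are regular and all half-edges of the
path at these vertices are firm. This notion depends on $f$ only through the set of
regular vertices.
\begin{enumerate}
\item[(U)] Let $f'$ be a faithful embedding with the same regular vertices as $f$,
  and let $P,P'$ be tracks. If the paths $f(P)$ and $f'(P')$ have the same first
  vertex and the same last vertex, then they are equal.
\end{enumerate}
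Indeed, otherwise follow $f(P)$ from the point where the paths diverge until it
first meets $f'(P')$ again. This closes a firm cycle based at the meeting point,
contrary to (F4).

A \emph{level walk} is a non-backtracking walk $v_0\ldots v_r$ along $f$-arcs, with
$1\le r\le R$, such that $v_0,\ldots,v_{r-1}$ are regular and have the same level.
By (F1), all its half-edges at $v_0,\ldots,v_{r-1}$ are firm, and
$\lev(v_r)\ge\lev(v_0)$. It repeats no vertex, since the first repetition would
give a cycle whose image contradicts (F4). So every level walk is a track.

Call an $f$-arc at a regular vertex $v$ \emph{wide} if every level walk of length
less than $R$ which starts with it ends at a regular vertex of level $\lev(v)$. By
(R3), a wide arc starts at least $2^{R-1}\ge\ell^2$ level walks of length $R$, and
by (U) their ends are distinct. Select each vertex of $S$ independently with
probability $1/\ell$, and then select one such end for each wide arc which has none
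selected. The expected number of selected vertices is at most
$2m/\ell+2m\eu^{-\ell}\le4m/\ell$, and we fix a selection of at most this size.
Call the selected vertices and the irregular vertices \emph{anchors}. Then:
\begin{enumerate}
\item[(A)] Every $f$-arc at a regular vertex $v$ starts a level walk which ends at
  an anchor or at a vertex of level greater than $\lev(v)$.
\end{enumerate}

\emph{Step 3: recording arcs.} Take an exploration of $f(S)$ from the image of the
root edge, and pull it back to $S$. We carry out each closing of $L$ in the
following order. As long as some $f$-arc $(v,vu)$ leaves $L$, choose one with
$\lev(v)$ largest.
\begin{itemize}
\item If $v$ is irregular, \emph{record} this arc and add $u$ to $L$.
\item If $v$ is regular, take the walk given by (A). If it returns to $L$, add its
  vertices up to the first return, and record nothing. Otherwise add all its
  vertices and record all its arcs.
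\end{itemize}
A recorded walk ends at a vertex which was not in $L$, so at most
$4m/\ell+\irr(f)$ recorded walks end at anchors. Any other recorded walk ends at a
regular vertex $u'$ with $\lev(u')>\lev(v)$.

To count the latter, consider the graph on the regular vertices formed by the edges
which carry two $f$-arcs. By Lemma~\ref{lem:blocks} applied to $f(S)$, it has at
most $b(S)+\irr(f)$ components, and by (F1) the level is constant on each. The
component of $u'$ was disjoint from $L$ before the step. Indeed, otherwise an
$f$-arc would have left $L$ at level $\lev(u')$, contrary to the choice of $v$. So
each component occurs at most once. In total, the number of recorded arcs is at
most
\begin{equation}\label{eq:recorded}
  \irr(f)+R\big(4m/\ell+2\irr(f)+b(S)\big).
\end{equation}

\emph{Step 4: certificates.} Number the arcs, and separately the edges, at each
vertex of $H^*$. The \emph{certificate} of $f$ consists of
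\begin{itemize}
\item the images of the ends of the root edge, and the set of irregular vertices;
\item the set of recorded arcs $(v,e)$, each with the number of its image among the
  arcs at $f(v)$;
\item the set of jumps $(v,e)$, each with the number of $f(e)$ among the edges at
  $f(v)$.
\end{itemize}
Suppose that $f'$ has the same certificate. By induction along the procedure for
$f$, we have $f'=f$ on $L$ at all times. For recorded arcs and jumps this is read
off the certificate, and for a walk which returns to $L$ it follows from (U). Hence
$f'=f$.

Give a certificate a weight with a factor $1/\ell$ for each irregular vertex,
$\eta/(2\ell)$ for each recorded arc, and $1/(\ell\Delta(v))$ for each jump
$(v,e)$. The total weight of all conceivable certificates is at most
$4dn(1+1/\ell)^{6m}$. By \eqref{eq:Lambda} and \eqref{eq:recorded}, the reciprocal
of the weight of the certificate of $f$ is at most
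$$
  \Lambda(S)\exp\Big(O(\log^2\ell)\big(m/\ell+\irr(f)+b(S)\big)\Big).
$$
Together with \eqref{eq:irr}, this proves the lemma.
\end{proof}

\subsection{Completing the proof}\label{sec:finish}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Multiply the bounds of Lemmas~\ref{lem:weight}, \ref{lem:subgraphs}
and~\ref{lem:emb}, and substitute the definitions of $\Lambda(S)$ and $\Gamma(S)$.
For some $C_0$ depending only on $\beta$, we obtain
\begin{align*}
  \log\frac{\emb(S)\wt(S)}{4dn\,\pi(S)}
  \le{}&\Big(\frac{C_0\log^2\ell}\ell-\eps\Big)m
   +\Big(\frac{C_0\log^2\ell}{\eta i_1}-2\beta\log2\Big)\sigma_E
   +\Big(\frac{C_0\log^2\ell}\eta-\frac{\log k}{2R}\Big)m_+\\
  &+\Big(\tfrac23(\delta^\circ-\lambda)-(1-2\beta)\delta-\beta m_*\Big)\log n
   +o(\log n)(\delta+m_*).
\end{align*}
We now fix $C=C_0+1$, and choose $i_1$ and $k$ so that the coefficients of
$\sigma_E$ and $m_+$ are negative. These choices depend only on $\beta$ and $\ell$.
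The first line is then at most $-m/\ell$. For large $n$ this is less than
$-(\delta^\circ-\delta)\log n=-2m/\log n$. Since $\delta^\circ\ge\lambda$, the
whole expression is at most
$$
  \Big(\tfrac23(\delta^\circ-\lambda)-(1-3\beta)\delta^\circ\Big)\log n
  \le-(1-3\beta)\lambda\log n\le(6\beta-5/3)\log n .
$$
As $\sum_S\pi(S)\le2dn$, it follows that
$\sum_S\emb(S)\wt(S)\le8d^2n^{1/3+6\beta}$.

By \eqref{eq:second}, Lemma~\ref{lem:talagrand} applies with $F=n^{1/3+7\beta}$ and
$t=n^{2/3+4\beta}$. Links of rate at least $1$ always belong to $W$. So, with
probability at least $1-\exp(-n^{1+\beta/2})$, some possible $\phi$ sends all but
at most $t$ edges of $H^*$ to links in $W$.

For each exceptional edge, move one of its ordinary ends to $X_\infty$. Do the same
with the at most $2n^{2/3}$ vertices whose edges were deleted at the start. There
is room to do so injectively. An edge of $H$ with no moved end is either ordinary,
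and then its link is in $W$, or lies in a clump, and then the star links at both of
its ends are in $W$. In either case it is mapped to an edge of $G$. Thus $H$ is not
a counterexample when $n$ is large, and this contradiction completes the proof.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

\begin{itemize}
\item Our results do not cover $1<d\le3$. The main obstacle in the upper bound is
  the last step. The parameter $F$ in Lemma~\ref{lem:talagrand} has order at least
  $n^{1/d}$, so the union bound forces us to allow about $n^{(1+1/d)/2}$ missing
  edges. We can afford only $o(n^{1-1/d})$ vertices of full degree to repair them,
  and the two exponents meet at $d=3$. Does Theorem~\ref{thm:irrational} hold for
  every irrational $d>1$?

\item For rational $d>3$, Theorem~\ref{thm:rational} does not show that
  $U_d(n)/n^{2-1/d}$ converges. We do not know the limit, if it exists, for any
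  such $d$.

\item The graphs of Chen, Hou and Liu \cite{CHL} are explicit, have exactly $n$
  vertices, and come with an efficient embedding algorithm. Ours are random, have
  $(1+O(1/\ell))n/\theta$ vertices, and the proof gives no efficient way to find an
  embedding. It would be interesting to reach the constant $c_d$ by an explicit
  construction, and to find the leading constant for universal graphs on exactly
  $n$ vertices.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABL}
P.~Allen, J.~B\"ottcher, and A.~Liebenau.
\newblock Universality for graphs of bounded degeneracy.
\newblock arXiv:2309.05468, 2023.

\bibitem{AC}
N.~Alon and M.~Capalbo.
\newblock Optimal universal graphs with deterministic embedding.
\newblock In {\em Proceedings of SODA 2008}, pages 373--378, 2008.

\bibitem{density}
N.~Alon, N.~Dodson, C.~Jackson, R.~McCarty, R.~Nenadov, and L.~Southern.
\newblock Universality for graphs with bounded density.
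\newblock {\em J. Comb. Theory, Ser. B}, 178:245--266, 2026.

\bibitem{Bollobas80}
B.~Bollob\'as.
\newblock A probabilistic proof of an asymptotic formula for the number of labelled
regular graphs.
\newblock {\em European J. Combin.}, 1:311--316, 1980.

\bibitem{Bollobas88}
B.~Bollob\'as.
\newblock The isoperimetric number of random regular graphs.
\newblock {\em European J. Combin.}, 9:241--244, 1988.

\bibitem{BC}
B.~Bukh and D.~Conlon.
\newblock Rational exponents in extremal graph theory.
\newblock {\em J. Eur. Math. Soc.}, 20:1747--1757, 2018.

\bibitem{CMMR}
M.~Campos, P.~Morris, R.~Morris, and O.~Riordan.
\newblock Universality in random graphs via containers.
\newblock arXiv:2612.11595, 2026.

\bibitem{CHL}
W.~Chen, J.~Hou, and S.~Liu.
\newblock Optimal spanning universal hypergraphs for bounded density.
\newblock arXiv:2612.16442, 2026.

\bibitem{CNT}
D.~Conlon, R.~Nenadov, and M.~Truji\'c.
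\newblock On the size-Ramsey number of grids.
\newblock {\em Combin. Probab. Comput.}, 32, 2023.

\bibitem{CR}
J.~Cutler and A.~J. Radcliffe.
\newblock An entropy proof of the Kahn--Lov\'asz theorem.
\newblock {\em Electron. J. Combin.}, 18:P10, 2011.

\bibitem{Montanari}
A.~Montanari.
\newblock Estimating random variables from random sparse observations.
\newblock {\em Eur. Trans. Telecommun.}, 19:385--403, 2008.

\bibitem{Nenadov}
R.~Nenadov.
\newblock Hypergraph universality via branching random walks.
\newblock arXiv:2411.19432, 2024.

\bibitem{Radhakrishnan}
J.~Radhakrishnan.
\newblock An entropy proof of Bregman's theorem.
\newblock {\em J. Comb. Theory, Ser. A}, 77:161--164, 1997.

\bibitem{RT}
P.~Raghavendra and N.~Tan.
\newblock Approximating CSPs with global cardinality constraints using SDP
hierarchies.
\newblock In {\em Proceedings of SODA 2012}, pages 373--387, 2012.

\bibitem{SS}
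S.~Shelah and J.~Spencer.
\newblock Zero-one laws for sparse random graphs.
\newblock {\em J. Amer. Math. Soc.}, 1:97--115, 1988.

\bibitem{Talagrand}
M.~Talagrand.
\newblock Concentration of measure and isoperimetric inequalities in product spaces.
\newblock {\em Publ. Math. IH\'ES}, 81:73--205, 1995.

\bibitem{TalagrandBook}
M.~Talagrand.
\newblock {\em Spin Glasses: A Challenge for Mathematicians}.
\newblock Springer, 2003.

\end{thebibliography}

\end{document}
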